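# Stable fluctuations of supercritical spatial branching processes in the full domain of attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a central limit theorem for supercritical branching particle systems and superprocesses whose branching law has infinite variance and lies in the domain of attraction of a stable law of index $\alpha\in(1,2]$. The slowly varying factor is arbitrary, the branching may depend on position, and the motion need not be symmetric. The critical regime splits according to an integral test, which determines the centring, the normalisation and the sign of the limit. We also find the optimal moment condition for almost sure convergence in the large regime.

## 1. Previous results and what is new

Marks and Miłoś [MM] studied branching Ornstein–Uhlenbeck (OU) particles with drift $\mu$, growth rate $\lambda$ and offspring generating function $ms-(m-1)+(m-1)(1-s)^\alpha$, $1<\alpha<2$. For $f$ of polynomial growth and Hermite rank $\kappa\ge1$ they found three regimes.

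- *Small*, $\lambda(1-1/\alpha)<\kappa\mu$: $X_t(f)/|X_t|^{1/\alpha}$ has a stable limit.
- *Critical*, $\lambda(1-1/\alpha)=\kappa\mu$: $X_t(f)/(t|X_t|)^{1/\alpha}$ has a stable limit.
- *Large*, $\lambda(1-1/\alpha)>\kappa\mu$: $e^{-(\lambda-\kappa\mu)t}X_t(f)$ converges, almost surely if $f$ has second derivatives of polynomial growth.

They conjectured that this picture holds for general strongly mixing motions, and that the non-critical regimes persist when $(1-s)^\alpha$ is multiplied by a slowly varying function. They left the critical case with such a factor open.

To my knowledge, the strongest later results are those of Ren, Song, Sun and Zhao [RSSZ1, RSSZ2]. For super-OU processes they obtained stable limits for all $f$ of polynomial growth, including the large regime, and proved that the regimes are asymptotically independent. They assume Grey's condition and a branching mechanism $-\lambda z+\eta z^\alpha+O(z^{\alpha+\delta})$. General motions and more general mechanisms are listed as open in [RSSZ1].

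For general motions the trichotomy is known under finite variance [RSZ, DH, Y]; see also [AM, IKM2]. Stable fluctuations of the principal martingale were studied in [H, IKM1], and its optimal almost sure rates in [A, LRS].

The new results are as follows.

1. Theorem 1 treats particle systems and superprocesses with **general motion and space-dependent local branching**. Complex eigenvalues and Jordan blocks are allowed. If the mean semigroup is compact on $L^p$, $p>\alpha$, it covers every $f\in L^p$.
2. It covers the **whole infinite-variance domain of attraction** for $1<\alpha\le2$, without Grey's condition.
3. It **determines the critical case for every slowly varying factor**. There are two sub-regimes for the OU motion, and $j+2$ for a critical Jordan block of size $j+1$.
4. Theorem 2 gives an almost sure expansion under an **optimal moment condition**. For OU particles with offspring number $N$, almost sure convergence in the large regime is equivalent to $\mathbb EN^{\lambda/(\lambda-\kappa\mu)}<\infty$ (Corollary 4).

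## 2. Setting and results

### The model

Let $\xi$ be a Hunt process, possibly killed, with Borel semigroup $P_t$ on a locally compact separable metric space $E$. Functions vanish at the cemetery. Let $a\ge0$ be bounded and Borel. The process $X$ starts from a deterministic finite measure and is one of the following.

**Particle system.** Particles move independently as $\xi$. A particle at $x$ branches at rate $a(x)$ and is replaced at $x$ by $n$ children with probability $p_n(x)$. Put $\Pi(x,\cdot)=a(x)\sum_np_n(x)\delta_{n-1}$ and $c(x)=\int r\,\Pi(x,dr)$.

**Superprocess.** The motion is $\xi$ and the branching mechanism is
$$-c(x)z+a(x)z^2+\int_0^\infty(e^{-zr}-1+zr)\pi(x,dr),$$
with $c$ and $\int (r\wedge r^2)\pi(\cdot,dr)$ bounded. Let $\Pi$ be the restriction of $\pi$ to $r>1$.

In both cases the mean semigroup is $T_tg(x)=\mathbb E_x[e^{\int_0^tc(\xi_s)ds}g(\xi_t)]$. We assume throughout that the following hold for some $\gamma\in(1,2)$.

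- **(H1)** $\sup_x\int|r|^\gamma\,\Pi(x,dr)<\infty$.
- **(H2)** There are $\lambda>0$, a probability measure $\nu$ and a positive $\varphi\in L^\gamma(\nu)$ with $\nu(\varphi)=1$, $\nu T_t=e^{\lambda t}\nu$ and $T_t\varphi=e^{\lambda t}\varphi$. For bounded $g$, $e^{-\lambda t}T_tg\to\nu(g)\varphi$ in $L^1(\nu)$.
- **(H3)** $0\ne X_0T_{t_0}\le C\nu$ for some $t_0\ge1$.

Write $\|\cdot\|_p$ for the norm of $L^p=L^p(\nu)$. By (H3),
$$\mathbb EX_t(|g|)\le Ce^{\lambda t}\|g\|_1,\qquad t\ge t_0.\tag{1}$$
Let $W$ be the limit of the martingale $e^{-\lambda t}X_t(\varphi)$. Lemma 7 shows that it converges in mean, so $\mathbb EW>0$.

Put $\psi(x,\theta)=\int(e^{i\theta r}-1-i\theta r)\Pi(x,dr)$. Complex powers use the principal branch. Our domain of attraction hypothesis is:

- **(R)** There are $\alpha\in(1,2]$, a function $\eta\ge0$ and a function $\ell$ slowly varying at infinity such that, with $\chi(y)=y^{-\alpha}\ell(y)$,
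$$\lim_{y\to\infty}\frac{\psi(x,1/y)}{\chi(y)}=\eta(x)(-i)^\alpha\ \text{ for each }x,\qquad \sup_{x\in E,\ y\ge1}\frac{|\psi(x,1/y)|}{\chi(y)}<\infty .$$
If $\alpha=2$, then $\ell(y)\to\infty$.

We take $\ell$ positive, continuous and constant on $(0,1]$.

When $\Pi$ does not depend on $x$, (R) with $\eta=1$ is the classical condition [Fe, XVII.5]. It says that $\Pi((r,\infty))$ is regularly varying of index $-\alpha$ if $\alpha<2$, and that the truncated second moment is slowly varying and unbounded if $\alpha=2$. For the generating function $ms-(m-1)+(m-1)(1-s)^\alpha L(1-s)$ proposed in [MM], it holds with $\ell(y)\sim\lambda L(1/y)$ [BGT, Theorem 8.1.6].

For real $g$ put $\Phi(g)=\nu\big(\eta\,(-ig)^\alpha\big)$.

### Test functions

Fix $p\in(\alpha,\infty)$ and put $\rho=\lambda/\alpha$. The semigroup $T_t$ is strongly continuous on $L^p$, by (H2), Jensen's inequality and right-continuity of $\xi$. Let $A$ be its generator.

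Call a real $f\in L^p$ **admissible** if $f=f_++f_0+f_-$ with real summands such that:

- $f_+$ is a finite sum of generalised eigenfunctions of $A$ whose eigenvalues have real part greater than $\rho$;
- $f_0$ is such a sum with real parts equal to $\rho$;
- for some $\varepsilon>0$,
$$\|T_uf_-\|_p\le Ce^{(\rho-\varepsilon)u},\qquad u\ge0.\tag{2}$$

Every real $f\in L^p$ is admissible if some $T_t$ is compact on $L^p$, or more generally if $T_1$ has essential spectral radius below $e^\rho$ [EN, Theorem V.3.1].

If $h$ is a finite sum of generalised eigenfunctions, then $T_uh$ is defined for all $u\in\mathbb R$, and $X_v(T_{-v}h)$, $v\ge t_0$, is a martingale. When it converges in mean, we write
$$Z(h)=\lim_{v\to\infty}X_v(T_{-v}h).$$

**The non-critical part.** Put $K_u=T_uf_-$ for $u\ge0$ and $K_u=-T_uf_+$ for $u<0$. Let $b$ be regularly varying of index $1/\alpha$ with $x\chi(b(x))\to1$, and put $B_t=b(e^{\lambda t})$. Define
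$$Y_t=X_t(f_++f_-)-Z(T_tf_+),\qquad \Xi(\theta)=\int_{\mathbb R}e^{-\lambda u}\Phi(\theta K_u)\,du .$$

**The critical part.** Suppose $f_0=\sum_zf_z\ne0$, where $f_z$ belongs to the eigenvalue $z$. Then
$$T_uf_0=e^{\rho u}\sum_{n=0}^ju^nQ^{(n)}_u,\qquad Q_u^{(n)}=\frac1{n!}\sum_ze^{iu\operatorname{Im}z}(A-z)^nf_z,$$
where $j$ is chosen so that $Q:=Q^{(j)}\not\equiv0$. The functions $Q^{(n)}_u$ are real.

Let $k\in\{0,\dots,j+1\}$ be the number of $n\in\{0,\dots,j\}$ for which
$$I_n:=\int_e^\infty(\log r)^{n\alpha}\,\ell(r)\,\frac{dr}r<\infty .$$
Put $f^t=e^{\rho t}\sum_{j-k<n\le j}t^nQ_t^{(n)}$ and define
$$Y_t^*=X_t(f_0)-Z(f^t),\qquad \Xi^*(\theta)=\lim_{T\to\infty}\frac1T\int_0^T\Phi\big((-1)^k\theta Q_u\big)\,du .$$
The limit exists because the integrand is almost periodic.

Define an interval $S_t$ and a function $G_t$ on it by this table.

| | $S_t$ | $G_t(s)$ |
|---|---|---|
| $k=0$ | $[t_0,t]$ | $(1+t-s)^j$ |
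| $1\le k\le j$ | $[t_0,\infty)$ | $k\binom jk\int_0^{s\wedge t}(s-v)^{k-1}(t-v)^{j-k}dv$ |
| $k=j+1$ | $[t,\infty)$ | $(1+s-t)^j$ |

For $t>t_0$, let $B_t^*$ be any solution $B>0$ of
$$\int_{S_t}e^{\lambda s}\,\chi\!\left(\frac{Be^{-\rho(t-s)}}{G_t(s)}\right)ds=1.\tag{3}$$

**Theorem 1.** *Assume (R) and let $f$ be admissible. Then the objects above exist. For every bounded random variable $U$ and all $\theta,\theta^*\in\mathbb R$,*
$$\lim_{t\to\infty}\mathbb E\Big[U\exp\Big(i\theta\frac{Y_t}{B_t}+i\theta^*\frac{Y_t^*}{B_t^*}\Big)\Big]=\mathbb E\Big[Ue^{W(\Xi(\theta)+\Xi^*(\theta^*))}\Big].$$
*If $f_0=0$, the starred terms are omitted. If $f_0\neq0$, then $B_t=o(B_t^*)$. If moreover $j=0$, then*
$$e^{\lambda t}(B_t^*)^{-\alpha}V(B_t^*)\to\rho,\qquad V(y)=\begin{cases}\int_1^y\ell(r)\,dr/r,&I_0=\infty,\\[2pt] \int_y^\infty\ell(r)\,dr/r,&I_0<\infty.\end{cases}\tag{4}$$

Thus $(Y_t/B_t,Y^*_t/B^*_t)$ converges in law to $W^{1/\alpha}(\zeta,\zeta^*)$. Here $\zeta,\zeta^*$ are $\alpha$-stable with characteristic functions $e^{\Xi},e^{\Xi^*}$, and $\zeta,\zeta^*,X$ are independent. Since
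$$X_t(f)-Z(T_tf_+)-Z(f^t)=Y_t+Y_t^*,$$
this gives a limit theorem for every admissible $f$.

If $\eta>0$ almost everywhere, then $\zeta$ is non-degenerate when $f_++f_-\ne0$, and $\zeta^*$ is non-degenerate. Indeed, $\operatorname{Re}\Phi(g)=\cos(\pi\alpha/2)\,\nu(\eta|g|^\alpha)$, and a non-zero, non-negative almost periodic function has positive mean.

The next theorem needs no regular variation.

**Theorem 2.** *Let $\alpha\in(1,2)$ and $\rho=\lambda/\alpha$.*

*(a) Suppose $\sup_x\int|r|^\alpha\Pi(x,dr)<\infty$. Let $f$ be admissible, with $f_0=0$ or $j=0$. Suppose that $f_-$ is in the domain of $A$ and that $Af_-$ also satisfies (2). Then $(X_t(f))_{t\ge t_0}$ has a right-continuous modification, and for it*
$$X_t(f)=Z\big(T_t(f_++f_0)\big)+o(e^{\lambda t/\alpha})\quad\text{a.s.}$$

*(b) Suppose that $\Pi$ does not depend on $x$, that $\int|r|^\alpha\Pi(dr)=\infty$, and that $\nu(f\ne0)>0$. Almost surely on $\{W>0\}$, for every $L$, there are jumps $r\delta_x$ of $X$ at arbitrarily large times $s$ with $|rf(x)|>Le^{\lambda s/\alpha}$.*

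### The Ornstein–Uhlenbeck case

Let $\xi$ have generator $\frac{\sigma^2}2\Delta-\mu x\cdot\nabla$ on $\mathbb R^d$. Let the branching be independent of position, with $c=\lambda>0$, and let $X_0\neq0$ have compact support. Then $\varphi=1$ and $\nu$ is the invariant Gaussian law.

Write $f_{[n]}$ for the Hermite component of $f$ of degree $n$, and put
$$n_*=\frac\lambda\mu\Big(1-\frac1\alpha\Big),\qquad H_n=\lim_{t\to\infty}e^{-(\lambda-n\mu)t}X_t(f_{[n]}).$$
Here $f_+=\sum_{n<n_*}f_{[n]}$ and $f_0=f_{[n_*]}$, which is zero if $n_*$ is not an integer. Let $b^*$ be regularly varying of index $1/\alpha$ with $x\,b^*(x)^{-\alpha}V(b^*(x))\to\rho$.

**Corollary 3.** *Assume (R) with $\eta=1$, and let $f\in L^p(\nu)$ for some $p>\alpha$. Under $\mathbb P(\cdot\mid W>0)$ the following hold, for both the particle system and the superprocess.*

*(i) If $f_0=0$, then*
$$\frac{X_t(f)-\sum_{n<n_*}e^{(\lambda-n\mu)t}H_n}{b(|X_t|)}\Rightarrow\zeta .$$

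*(ii) If $f_0\neq0$ and $\int|r|^\alpha\Pi(dr)=\infty$, then*
$$\frac{X_t(f)-\sum_{n<n_*}e^{(\lambda-n\mu)t}H_n}{b^*(|X_t|)}\Rightarrow\zeta_0,\qquad \mathbb Ee^{i\theta\zeta_0}=e^{\nu((-i\theta f_0)^\alpha)} .$$

*(iii) If $f_0\neq0$ and $\int|r|^\alpha\Pi(dr)<\infty$, then $H_{n_*}$ also exists, and*
$$\frac{X_t(f)-\sum_{n\le n_*}e^{(\lambda-n\mu)t}H_n}{b^*(|X_t|)}\Rightarrow-\zeta_0 .$$

For example, let $\ell(y)\sim(\log y)^\vartheta$. The critical normalisation has order $e^{\lambda t/\alpha}t^{(1+\vartheta)/\alpha}$ if $\vartheta\ne-1$, and $e^{\lambda t/\alpha}(\log t)^{1/\alpha}$ if $\vartheta=-1$. Case (iii) is $\vartheta<-1$. The models of [MM, RSSZ1, RSSZ2] all have $\vartheta=0$.

**Corollary 4.** *Consider OU particles whose offspring number $N$ has a finite moment of some order greater than one. Let $\alpha\in(1,2)$, and let $f\ne0$ be $C^2$ with second derivatives of polynomial growth. An expansion*
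$$X_t(f)=\sum_{n\le n_*}e^{(\lambda-n\mu)t}H_n+o(e^{\lambda t/\alpha})\quad\text{a.s.}$$
*with finite random coefficients holds if and only if $\mathbb EN^\alpha<\infty$.*

*In particular, suppose $f$ has Hermite rank $\kappa\ge1$ and $\lambda>2\kappa\mu$. Then $e^{-(\lambda-\kappa\mu)t}X_t(f)$ converges a.s. to a finite limit if and only if $\mathbb EN^{\lambda/(\lambda-\kappa\mu)}<\infty$.*

## 3. Separating the branching events

The proofs split $X_t(g)$ into a compensated sum over branching events and a remainder that does not feel the heavy tails.

Let $\Gamma$ be the point process of triples $(s,x,r)$ recording a branching into $r+1$ children at $(s,x)$ or, for the superprocess, a jump $r\delta_x$ with $r>1$. Its compensator is $ds\,X_s(dx)\,\Pi(x,dr)$. Let $\tilde\Gamma$ be the compensated measure. The total mass of $\Pi(x,\cdot)$ is bounded, so $\Gamma$ has finitely many atoms in bounded time intervals.

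Define $D_{s,t}(g)$ by
$$X_t(g)=X_s(T_{t-s}g)+\int_{(s,t]}r\,T_{t-v}g(x)\,\tilde\Gamma(dv,dx,dr)+D_{s,t}(g).\tag{5}$$
With $(\mathcal F_t)$ the usual augmented filtration of the system,
$$\mathbb E[D_{s,t}(g)\mid\mathcal F_s]=0,\qquad D_{s,t}(g)=D_{s,v}(T_{t-v}g)+D_{v,t}(g)\quad(s\le v\le t).$$

We use the von Bahr–Esseen inequality [BE]: martingale differences $\Delta_n$ satisfy $\mathbb E|\sum\Delta_n|^q\le2\sum\mathbb E|\Delta_n|^q$ for $1\le q\le2$.

**Lemma 5.** *For $q\in[1,2]$, $g\in L^q$ and $t_0\le s\le t$,*
$$\mathbb E|D_{s,t}(g)|^q\le C\Big(e^{\lambda t}\|g\|_q^q+\int_s^te^{\lambda v}\|T_{t-v}g\|_q^q\,dv\Big).$$

*Proof.* We first show that, for any initial measure $X_0$ and $t\le1$,
$$\mathbb E|D_{0,t}(g)|^q\le CX_0(T_t|g|^q).\tag{6}$$
For $q=1$, bound each term of (5) separately. By this case and Fatou's lemma, it suffices to treat bounded $g$. Put $u_s=T_{t-s}g$. For $s\le t\le1$ we have $P_s\le CT_s$ and $|u_s|^q\le CT_{t-s}|g|^q$.

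*Superprocess.* We use the martingale measure representation ([Fi]; see [LRS, Section 2.1]). It states that $X_t(g)-X_0(T_tg)$ is the integral of $u_s(x)$ against the sum of the compensated jump measure and a continuous martingale measure with intensity $2a(x)X_s(dx)ds$. So $D_{0,t}(g)$ consists of the continuous part and the compensated jumps of mass at most one. Hence
$$\mathbb ED_{0,t}(g)^2\le C\int_0^tX_0(T_su_s^2)\,ds\le CX_0(T_tg^2).$$
Riesz–Thorin interpolation of the linear map $g\mapsto D_{0,t}(g)$, from $L^q(X_0T_t)$ to $L^q(\mathbb P)$, gives (6).

*Particle system.* For a particle $n$ with path $\xi^n$, birth time $\sigma_n\le t$ and branching time $\tau_n$, put
$$\Delta_n=u_{\tau_n\wedge t}(\xi^n_{\tau_n\wedge t})-u_{\sigma_n}(\xi^n_{\sigma_n})+\int_{\sigma_n}^{\tau_n\wedge t}(cu_s)(\xi_s^n)\,ds .$$
Put $\Delta_n=0$ if $n$ is not born by time $t$. Telescoping along the tree gives $D_{0,t}(g)=\sum_n\Delta_n$.

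Enumerate the Ulam–Harris labels so that parents precede children, and condition on the lives of all earlier labels. Then $n$ is a fresh particle started at a known point $(\sigma,y)$. Let $m(x)$ be the offspring mean. Decomposing at the first branching gives
$$u_\sigma(y)=\mathbb E[g(\xi_t);\tau>t]+\mathbb E[(mu_\tau)(\xi_\tau);\tau\le t].$$
Since $c=a(m-1)$, we also have
$$\mathbb E[((m-1)u_\tau)(\xi_\tau);\tau\le t]=\mathbb E\int_\sigma^{\tau\wedge t}(cu_s)(\xi_s)\,ds .$$
So the $\Delta_n$ are martingale differences. As $a$ and $c$ are bounded, the conditional $q$-th moment of $\Delta_n$ is at most
$$C\Big(P_{t-\sigma}|g|^q+|u_\sigma|^q+\int_\sigma^tP_{s-\sigma}|u_s|^qds\Big)(y)\le CT_{t-\sigma}|g|^q(y).$$
Births after time zero have mean measure at most $C\,ds\,X_0T_s(dy)$. Summing over $n$ and applying [BE] proves (6).

For a general interval we cut at $t-1,t-2,\dots$, as in [MM]. The pieces $D_{(t-n-1)\vee s,\,t-n}(T_ng)$, $0\le n<t-s$, are martingale differences. By the Markov property, (6) and (1), their $q$-th moments are at most $Ce^{\lambda(t-n)}\|T_ng\|_q^q$. Finally, $\|T_ng\|_q\le C\|T_ug\|_q$ for $n\ge1$ and $u\in[n-1,n]$. ∎

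Put $\Lambda(y)=\sqrt{1+y^2}-1$. This function is convex and 1-Lipschitz. It satisfies $\Lambda(y)\asymp|y|\wedge y^2$, and $\Lambda(Ly)\le L^2\Lambda(y)$ for $L\ge1$. For a deterministic real function $g=(g_s(x))$, put
$$J_v(g)=\int_{(t_0,v]}r\,g_s(x)\,d\tilde\Gamma,\qquad [g]=\int_{t_0}^\infty e^{\lambda s}\,ds\int\nu(dx)\int\Lambda(rg_s(x))\,\Pi(x,dr).$$

**Lemma 6.** *(a) If $[g]<\infty$, then $J_v(g)$ converges in mean to a limit $J(g)$, and $\mathbb E\Lambda(J(g))\le C[g]$.*

*(b) Let $h$ be a real finite sum of generalised eigenfunctions in $L^q$, $1<q\le2$, and put $g_s=T_{-s}h$. Suppose $[g]<\infty$ and $\int^\infty e^{\lambda s}\|g_s\|_q^q\,ds<\infty$. Then $Z(h)$ exists, and for $t\ge t_0$,*
$$Z(h)=X_t(g_t)+J(g1_{(t,\infty)})+D',\qquad \mathbb E|D'|^q\le C\int_t^\infty e^{\lambda s}\|g_s\|_q^q\,ds .$$

*Proof.* (a) Split the integral according to whether $|rg_s(x)|\le1$. By (1), the first part is a martingale with second moment at most $C[g]$. The second part has expected total variation at most $C[g]$. Now use $\Lambda(y+y')\le y^2+|y'|$.

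(b) Apply (5) to $X_v(g_v)$ on $(t,v]$. The process $D_{t,v}(g_v)$, $v\ge t$, is a martingale, so its $q$-th moment increases in $v$. Apply Lemma 5 along a sequence on which $e^{\lambda v}\|g_v\|_q^q\to0$. This gives boundedness in $L^q$, hence convergence, and the stated bound. ∎

**Lemma 7.** *For $g\in L^1(\nu)$, $e^{-\lambda t}X_t(g)\to W\nu(g)$ in mean.*

*Proof.* For $g=\varphi$, use Lemma 6(b) with $q=\gamma$, together with (H1) and $\Lambda(y)\le|y|^\gamma$.

Let $g$ be bounded and fix $u$. By (5), Lemma 5, Lemma 6(a) and (H1),
$$e^{-\lambda t}\,\mathbb E|X_{t+u}(g)-X_t(T_ug)|\to0 .$$
With (1) this gives
$$\limsup_{t\to\infty}\mathbb E|e^{-\lambda t}X_t(g)-W\nu(g)|\le C\|e^{-\lambda u}T_ug-\nu(g)\varphi\|_1 .$$
Let $u\to\infty$. General $g$ follows by approximation, using (1). ∎

The next lemma is the usual exponential martingale argument for stable convergence; compare [HH, Chapter 3]. If $[g]<\infty$, put
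$$\Psi_v(g)=\int_{t_0}^vX_s\big(\psi(\cdot,g_s)\big)\,ds,\qquad t_0\le v\le\infty .$$
The integral converges absolutely a.s., because $|e^{iy}-1-iy|\le C\Lambda(y)$.

**Lemma 8.** *Let $[g^t]<\infty$ for each $t$. Suppose that, as $t\to\infty$, $\int_{t_0}^v\|g_s^t\|_1ds\to0$ for each finite $v$, and $\Psi_\infty(g^t)\to\omega W$ in probability, where $\operatorname{Re}\omega\le0$. Then $\mathbb E[Ue^{iJ(g^t)}]\to\mathbb E[Ue^{\omega W}]$ for every bounded $U$.*

*Proof.* The process $\mathcal E^t_v=\exp(iJ_v(g^t)-\Psi_v(g^t))$ satisfies
$$\mathcal E^t_v=1+\int_{(t_0,v]}\mathcal E^t_{s-}\big(e^{irg^t_s(x)}-1\big)\,d\tilde\Gamma .$$
Let $\tau$ be the first time the continuous non-decreasing process $-\operatorname{Re}\Psi_v(g^t)$ reaches a level $L>0$. Then $\mathcal E^t_{v\wedge\tau}$ is a martingale bounded by $e^L$.

For fixed $v$, both $J_v(g^t)$ and $\Psi_v(g^t)$ tend to zero in mean. So $\mathbb E[\mathcal E^t_\tau\mid\mathcal F_v]=\mathcal E^t_{v\wedge\tau}\to1$ in mean. Hence $\mathbb E[U'\mathcal E^t_\tau]\to\mathbb EU'$ for bounded $\mathcal F_v$-measurable $U'$. By approximation, the same holds for all bounded $U'$.

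Suppose $U$ vanishes outside $\{-W\operatorname{Re}\omega<L\}$. Then $\mathbb P(U\ne0,\tau<\infty)\to0$, and
$$\mathbb E[Ue^{iJ(g^t)}]=\mathbb E[Ue^{\Psi_\infty(g^t)}\mathcal E^t_\tau]+o(1)=\mathbb E[Ue^{\omega W}\mathcal E^t_\tau]+o(1)\to\mathbb E[Ue^{\omega W}].$$
Let $L\to\infty$. ∎

## 4. Proof of Theorem 1

Put $q=p\wedge2$. Either $q>\alpha$, or $q=\alpha=2$ and $\ell\to\infty$. In both cases
$$y^{-q}=o(\chi(y)),\qquad y\to\infty.\tag{7}$$

### Step 1. Consequences of regular variation

Let $0<\delta<\min(\alpha-1,p-\alpha)$. Potter's bound [BGT, Theorem 1.5.6] gives
$$\chi(y/z)\le C_\delta\,\chi(y)\max(z^{\alpha-\delta},z^{\alpha+\delta}),\qquad y,z>0.\tag{8}$$
In particular, $\chi(y')\le C\chi(y)$ for $y'\ge y$. Since $|\psi(x,\theta)|\le C|\theta|$, the bound $|\psi(x,\theta)|\le C\chi(1/|\theta|)$ holds for all $\theta$, with $\chi(\infty)=0$.

We have $\Lambda(y)\asymp\int_0^1(1-\cos vy)v^{-2}dv$. Therefore
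$$\int\Lambda(r\theta)\Pi(x,dr)\le C\int_0^1|\psi(x,v\theta)|v^{-2}dv\le C\chi(1/|\theta|).$$
By (8) again,
$$\|g_s\|_p\le C/y(s)\ \text{ for all }s\quad\Longrightarrow\quad[g]\le C'\int_{t_0}^\infty e^{\lambda s}\chi(y(s))\,ds.\tag{9}$$

For $s\ge t_0$ define
$$R(s,y,g)=\mathbb E\left|\frac{X_s(\psi(\cdot,g/y))}{e^{\lambda s}\chi(y)}-W\Phi(g)\right| .$$
By (1) and (8),
$$R(s,y,g)\le C_\delta\big(\|g\|_p^{\alpha-\delta}+\|g\|_p^{\alpha+\delta}\big).\tag{10}$$
Moreover,
$$R(s,y,g)\to0\ \text{ as }s,y\to\infty,\ \text{ uniformly for $g$ in compact subsets of }L^p.\tag{11}$$

To prove (11), let $s_n,y_n\to\infty$ and $g_n\to g$ in $L^p$. Passing to a subsequence, assume also that $g_n\to g$ almost everywhere. By (R) and the uniform convergence theorem for slowly varying functions,
$$\psi(\cdot,g_n/y_n)/\chi(y_n)\to\eta\,(-ig)^\alpha\quad\text{a.e.};$$
where $g=0$, use (8). These functions are uniformly integrable by (8), so they converge in $L^1(\nu)$. Now (1) and Lemma 7 give $R(s_n,y_n,g_n)\to0$.

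### Step 2. The non-critical part

After decreasing $\varepsilon$,
$$\|K_u\|_p\le Ce^{\rho u-\varepsilon|u|},\qquad u\in\mathbb R.\tag{12}$$
So the integral defining $\Xi$ converges. By (9), Lemma 6(b) applies to $h=T_tf_+$. Together with (5) and Lemma 5 for $f_-$, it gives
$$Y_t=J(K_{t-\cdot})+X_{t_0}(T_{t-t_0}f_-)+D_t,\tag{13}$$
where
$$\mathbb E|D_t|^q\le Ce^{\lambda t}\Big(1+\int_{-\infty}^te^{-\lambda u}\|K_u\|_q^q\,du\Big).$$

The middle term of (13) has mean absolute value $O(e^{(\rho-\varepsilon)t})$, while $B_t=e^{\rho t+o(t)}$. If $\alpha<2$, then $q\rho>\lambda$, so $\mathbb E|D_t|^q=O(e^{(q\rho-\varepsilon')t})$ for some $\varepsilon'>0$. If $\alpha=2$, then $\mathbb E|D_t|^2=O(e^{\lambda t})=o(B_t^2)$ by (7). Thus in all cases
$$\big(Y_t-J(K_{t-\cdot})\big)/B_t\to0\quad\text{in probability}.\tag{14}$$

For small $\delta$, (10) and (12) bound $e^{-\lambda u}R(t-u,B_t,\theta K_u)$ by the integrable function $Ce^{(\delta\rho-(\alpha-\delta)\varepsilon)|u|}$. Dominated convergence, (11) and $e^{\lambda t}\chi(B_t)\to1$ give
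$$\int_{t_0}^\infty\mathbb E\Big|X_s\big(\psi(\cdot,\theta K_{t-s}/B_t)\big)-We^{-\lambda(t-s)}\Phi(\theta K_{t-s})\Big|\,ds\to0.\tag{15}$$
If $f_0=0$, Lemma 8 now proves the theorem. From here on assume $f_0\ne0$.

### Step 3. The critical kernel

Put
$$g_s^t=1_{\{s\le t\}}T_{t-s}f_0-T_{-s}f^t,\qquad s\ge t_0 .$$
This vanishes outside $S_t$. Let $d_t(s)$ be the distance from $s$ to the boundary of $S_t$. We claim that, uniformly in $t$ and $s\in S_t$,
$$g_s^t=e^{\rho(t-s)}G_t(s)\,h_{t,s},\qquad \|h_{t,s}-(-1)^kQ_{t-s}\|_p\le\frac C{1+d_t(s)},\tag{16}$$
and
$$|\partial_s\log G_t(s)|\le\frac C{1+d_t(s)}\quad\text{for a.e. }s.\tag{17}$$

If $k=0$, then $g_s^t=1_{\{s\le t\}}T_{t-s}f_0$. If $k=j+1$, then $g_s^t=-1_{\{s>t\}}T_{t-s}f_0$. In these cases the claims follow directly from the expansion of $T_uf_0$.

Let $1\le k\le j$. Then
$$G_t(s)\asymp(s\wedge t)\,s^{k-1}t^{j-k},\tag{18}$$
where the lower bound comes from $v\le(s\wedge t)/2$. Differentiating the integral gives $0\le\partial_sG_t(s)\le CG_t(s)/s$, which proves (17).

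Next, the definition of $Q^{(n)}$ gives
$$T_{-s}\big(e^{\rho t}Q_t^{(n)}\big)=e^{\rho(t-s)}\sum_{l=0}^{j-n}\binom{n+l}n(-s)^lQ^{(n+l)}_{t-s}.$$
To obtain $g_s^t$, multiply by $t^n$ and sum over $n\le j-k$ if $s\le t$. If $s>t$, multiply by $-t^n$ and sum over $n>j-k$.

The terms with $l=j-n$ contribute $e^{\rho(t-s)}Q_{t-s}$ times
$$(t-s)_+^j-\sum_{l<k}\binom jl t^{j-l}(-s)^l=(-1)^kG_t(s).$$
The equality is Taylor's formula with integral remainder. The other terms contribute $e^{\rho(t-s)}$ times $O(t^{j-k}s^{k-1})$ if $s\le t$, and times $O(t^{j-k+1}s^{k-2})$ if $s>t$. By (18), both errors are $O(G_t(s)/s)$. This proves (16).

The functions $h_{t,s}$ form a bounded subset of a fixed finite-dimensional space.

### Step 4. The critical normalisation

We have $e^{\lambda s}\chi(e^{\rho s}s^{-n})=s^{n\alpha}\ell(e^{\rho s}s^{-n})$. The substitution $r=e^{\rho s}s^{-n}$ shows that
$$\int^\infty e^{\lambda s}\chi(e^{\rho s}s^{-n})\,ds<\infty\iff I_n<\infty.\tag{19}$$
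If $k\ge1$, then $I_{k-1}<\infty$, and $G_t(s)\asymp s^{k-1}$ as $s\to\infty$ for fixed $t$. So the integral in (3) is always finite. By (8) it is continuous in $B$, tends to $\infty$ as $B\to0$, and tends to $0$ as $B\to\infty$. Hence $B_t^*$ exists.

For $s\in S_t$ put
$$y_t(s)=\frac{B_t^*e^{-\rho(t-s)}}{G_t(s)},\qquad w_t(s)=e^{\lambda s}\chi(y_t(s))=e^{\lambda t}(B_t^*)^{-\alpha}G_t(s)^\alpha\,\ell(y_t(s)).$$
Extend $w_t$ by zero. By (3) it is a probability density. We prove three facts as $t\to\infty$.

**(a) $\inf_{S_t}y_t\to\infty$.**

If $k=j+1$, equation (3) reads $e^{\lambda t}F(B_t^*)=1$, where $F$ does not depend on $t$ and is bounded away from zero on bounded sets. So $B_t^*\to\infty$, and $y_t\ge B_t^*/C$.

Let $k\le j$ and put $\beta_t=B_t^*e^{-\rho t}t^{k-j}$. We have $G_t(s)\le Ct^{j-k}s^k$ on $S_t$, with a matching lower bound on $[t_0,t/2]$. The upper bound gives $y_t\ge\beta_t/C$. If $\beta_t$ were bounded along a sequence, the lower bound and (8) would give
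$$1\ge\int_{t_0}^{t/2}w_t(s)\,ds\ge\frac1C\int_{t_0}^{t/2}e^{\lambda s}\chi(e^{\rho s}s^{-k})\,ds$$
along it. This contradicts (19), since $I_k=\infty$. So (a) holds.

Fix $H>0$. By (17), $y_t(s')\asymp y_t(s)$ for $s,s'\in S_t$ with $|s-s'|\le H$. By (a) and the uniform convergence theorem,
$$\frac{w_t(s')}{w_t(s)}=(1+o(1))\Big(\frac{G_t(s')}{G_t(s)}\Big)^\alpha\quad\text{uniformly over such }s,s'.\tag{20}$$

**(b) $\sup w_t\to0$.**

For large $t$, each $s\in S_t$ is an endpoint of an interval of length $H$ on which $w_t\ge w_t(s)/2$. This follows from (20) with these choices.

- If $k\ge1$, take $[s,s+H]$, since $G_t$ is non-decreasing.
- If $k=0$ and $s\ge t/2$, take $[s-H,s]$, since $G_t$ is non-increasing.
- If $k=0$ and $s<t/2$, take $[s,s+H]$, where the ratio of values of $G_t$ tends to one.

Hence $\limsup_t\sup w_t\le2/H$, and $H$ is arbitrary.

**(c) For almost periodic $F$, $\int w_t(s)F(t-s)\,ds$ tends to the mean of $F$.**

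Fix $v$ and a large $L$. If $s\in S_t$ and $d_t(s)>L$, then (17) and (20) give
$$|w_t(s+v)-w_t(s)|\le(C_v/L+o(1))\,w_t(s).$$
The other $s$ at which this difference is non-zero form a set of length $O(L)$, which is negligible by (b). Thus $\int|w_t(s+v)-w_t(s)|\,ds\to0$.

We may therefore replace $F$ by $H^{-1}\int_0^HF(\cdot+v)\,dv$, with error $o(1)$. As $H\to\infty$, this average converges uniformly to the mean of $F$. So (c) holds.

We can now check the statements about $B_t^*$. By (b), $e^{\lambda t}\chi(y_t(t))\to0$, whereas $e^{\lambda t}\chi(B_t)\to1$. By (8), $B_t=o(y_t(t))$. Since $y_t(t)\le CB_t^*$, we get $B_t=o(B_t^*)$.

Let $j=0$. If $k=1$, equation (3) says exactly that $e^{\lambda t}(B_t^*)^{-\alpha}V(B_t^*)=\rho$. If $k=0$, it says
$$e^{\lambda t}(B_t^*)^{-\alpha}V(B_t^*)=\rho+e^{\lambda t_0}\,y_t(t_0)^{-\alpha}\,V(y_t(t_0)).$$
The function $V$ is slowly varying [BGT, Propositions 1.5.9a,b], so the last term tends to zero by (a). This proves (4).

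### Step 5. The critical part

By (16), $g_s^t/B_t^*=h_{t,s}/y_t(s)$ on $S_t$. By (3), (7) and (9), we have $[g^t]<\infty$, and Lemma 6(b) applies to $f^t$. Write
$$Y_t^*=X_t(g_t^t)+\big(X_t(T_{-t}f^t)-Z(f^t)\big).$$
Apply (5) to the first term and Lemma 6(b) to the second. This gives
$$Y_t^*=J(g^t)+X_{t_0}(g^t_{t_0})+D_t^* .$$
By (a), $\mathbb E|X_{t_0}(g^t_{t_0})|=o(B_t^*)$. By Lemmas 5 and 6(b), together with (7), (a) and (b),
$$\mathbb E|D_t^*/B_t^*|^q\le C\Big(e^{\lambda t}y_t(t)^{-q}+\int_{S_t}e^{\lambda s}y_t(s)^{-q}ds\Big)=o\big(w_t(t)+1\big)=o(1).$$
Therefore
$$\big(Y_t^*-J(g^t)\big)/B_t^*\to0\quad\text{in probability}.\tag{21}$$

We also have
$$\int_{S_t}\mathbb E\Big|X_s\big(\psi(\cdot,\theta^*g_s^t/B_t^*)\big)-Ww_t(s)\,\Phi\big((-1)^k\theta^*Q_{t-s}\big)\Big|\,ds\to0.\tag{22}$$
Indeed, the integrand is at most $w_t(s)$ times
$$R(s,y_t(s),\theta^*h_{t,s})+\mathbb EW\cdot\big|\Phi(\theta^*h_{t,s})-\Phi((-1)^k\theta^*Q_{t-s})\big| .$$
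This expression is bounded. By (11), (16) and (a), it is uniformly small on $\{d_t(s)>L\}$ when $L$ and $t$ are large. By (b), the $w_t$-mass of $\{d_t(s)\le L\}$ tends to zero.

### Step 6. Joint convergence

The two parts are generated on asymptotically disjoint sets of times. Choose $L_t\to\infty$ with $L_t\sup w_t\to0$, and let $O_t=[t-L_t,t+L_t]$. Put
$$F^t_s=\theta K_{t-s}/B_t,\qquad \hat F^t_s=\theta^*g^t_s/B_t^* .$$
By (12) and (a), both kernels tend to zero in $L^1(\nu)$, uniformly for $s$ in bounded intervals. By (15), (22) and (c), the following limits hold in mean:
$$\Psi_\infty(F^t1_{O_t})\to W\,\Xi(\theta),\qquad \Psi_\infty(F^t1_{O_t^c})\to0,$$
$$\Psi_\infty(\hat F^t1_{O_t^c})\to W\,\Xi^*(\theta^*),\qquad \Psi_\infty(\hat F^t1_{O_t})\to0 .$$

The functional $\Psi_\infty$ is additive over kernels with disjoint time supports. Lemma 8 with $\omega=0$ and $U=1$ therefore shows that
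$$\exp\big(iJ(F^t1_{O_t^c}+\hat F^t1_{O_t})\big)\to1\quad\text{in probability}.$$
Now apply Lemma 8 to $F^t1_{O_t}+\hat F^t1_{O_t^c}$, with $\omega=\Xi(\theta)+\Xi^*(\theta^*)$. With (14) and (21), this proves Theorem 1. ∎

## 5. Proof of Theorem 2

**(a)** Put $q=p\wedge2>\alpha$. Since $1<\alpha<2$, the substitution $v=|y|e^{-\rho s}$ gives
$$\int_0^\infty e^{\lambda s}\Lambda(ye^{-\rho s})\,ds\le\frac{|y|^\alpha}\rho\int_0^\infty\Lambda(v)v^{-\alpha-1}dv=C|y|^\alpha.\tag{23}$$

Let $h$ be a real element of the finite-dimensional invariant space generated by $f_+$ and $f_0$. Then $|T_{-s}h|\le e^{-\rho s}\bar h$ for all $s\ge0$ and some $\bar h\in L^p$. By (23) and Lemma 6(b), $Z(h)$ exists. By linearity it also exists for complex $h$ in this space.

Each $f_z$ in $f_0$ is an eigenfunction, so the right-continuous version of the martingale $e^{-zt}X_t(f_z)$ converges a.s. Hence $X_t(f_0)-Z(T_tf_0)=o(e^{\rho t})$ a.s. We may now assume $f_0=0$.

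The representation (13) and its error bounds remain valid, since (R) was used there only for the existence of $Z$. By Lemma 6(a), the substitution $u=t-s$, (23) and (12),
$$\int_{t_0}^\infty\mathbb E\Lambda\big(e^{-\rho t}J(K_{t-\cdot})\big)\,dt\le C\int_{\mathbb R}e^{-\lambda u}\|K_u\|_\alpha^\alpha\,du<\infty .$$
The other two terms of (13), multiplied by $e^{-\rho t}$, decay exponentially in mean.

The same argument applies to $Y_t'=X_t(Af)-Z(T_tAf_+)$. Thus
$$\int_{t_0}^\infty\mathbb E\big[\Lambda(e^{-\rho t}Y_t)+\Lambda(e^{-\rho t}Y_t')\big]\,dt<\infty .$$
Choose $v\in[0,1]$ such that the times $s_n=t_0+v+n$ satisfy $\sum_n\mathbb E\Lambda(e^{-\rho s_n}Y_{s_n})<\infty$. Put $U_n=\int_{s_n}^{s_{n+1}}e^{-\rho s}|Y_s'|\,ds$. By Jensen's inequality, $\sum_n\mathbb E\Lambda(U_n)<\infty$. So $e^{-\rho s_n}Y_{s_n}\to0$ and $U_n\to0$ a.s.

The process $M_t=X_t(f)-\int_{t_0}^tX_s(Af)\,ds$ is a martingale, and we take its right-continuous version. Since $\frac d{dt}Z(T_tf_+)=Z(T_tAf_+)$,
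$$M_t-M_s=Y_t-Y_s-\int_s^tY_u'\,du.\tag{24}$$
The convexity and scaling properties of $\Lambda$ now give
$$\sum_n\mathbb E\Lambda\big(e^{-\rho s_n}(M_{s_{n+1}}-M_{s_n})\big)<\infty .$$
By Doob's maximal inequality and the Borel–Cantelli lemma,
$$e^{-\rho s_n}\sup_{s_n\le t\le s_{n+1}}|M_t-M_{s_n}|\to0\quad\text{a.s.}$$
By (24), $e^{-\rho t}Y_t\to0$ a.s.

**(b)** Choose $\delta>0$ such that $F=\{|f|>\delta\}$ has $\nu(F)>0$. Count the atoms of $\Gamma$ with $s>t_0$, $x\in F$ and $|r|>Le^{\rho s}/\delta$. The compensator of this counting process is
$$\int_{t_0}^tX_s(F)\,\varpi(s)\,ds,\qquad \varpi(s)=\Pi(|r|>Le^{\rho s}/\delta).$$
Since $\int|r|^\alpha\Pi(dr)=\infty$, Fubini's theorem gives $\int_{t_0}^te^{\lambda s}\varpi(s)\,ds\to\infty$. By Lemma 7, the compensator divided by this integral tends to $W\nu(F)$ in mean.

The compensator is therefore unbounded a.s. on $\{W>0\}$. By Lévy's extension of the Borel–Cantelli lemma, so is the counting process. ∎

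## 6. Proofs of the corollaries

For the OU motion, (H2) is ergodicity. The transition law at time one is Gaussian with variance strictly smaller than that of $\nu$. Its density with respect to $\nu$ is therefore bounded, uniformly over starting points in a compact set. This gives (H3).

By Nelson's hypercontractivity theorem, for large $u$ the operator $P_u$ is bounded from $L^p$ to $L^2$ and from $L^2$ to $L^p$. Hence $\|P_tg\|_p\le Ce^{-n\mu t}\|g\|_p$ whenever the Hermite components of $g$ of degree below $n$ vanish. Also $T_tf_{[n]}=e^{(\lambda-n\mu)t}f_{[n]}$. So every real $f\in L^p$ is admissible. When $f_0\neq0$, we have $j=0$ and $Q_u=f_0$.

*Proof of Corollary 3.* For $\alpha<2$,
$$\int_0^\infty-\operatorname{Re}\psi(\theta)\,\theta^{-1-\alpha}d\theta=C_\alpha\int|r|^\alpha\Pi(dr).$$
By (R), this is finite exactly when $I_0<\infty$. For $\alpha=2$, both $I_0$ and the second moment are infinite. Thus (ii) is the case $k=0$, where $f^t=0$, and (iii) is the case $k=1$, where $f^t=e^{\rho t}f_0$.

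By (4), $B_t^*\sim b^*(e^{\lambda t})$. On $\{W>0\}$, regular variation gives $b(|X_t|)/B_t\to W^{1/\alpha}$ and $b^*(|X_t|)/B^*_t\to W^{1/\alpha}$. Theorem 1 gives convergence jointly with $W$, and also $B_t=o(B_t^*)$. The three statements follow. ∎

*Proof of Corollary 4.* By Itô's formula, $f$ is in the domain of $A$ in $L^2(\nu)$. Since $A$ commutes with the Hermite projections, $Af_-$ satisfies (2). The process $X_t(f)$ is càdlàg, with a jump $rf(x)$ at each atom $(s,x,r)$ of $\Gamma$.

If $\mathbb EN^\alpha<\infty$, Theorem 2(a) gives the expansion. Conversely, the expansion forces the jumps of $X_t(f)$ to be $o(e^{\lambda t/\alpha})$. By Theorem 2(b), this fails on $\{W>0\}$ when $\mathbb EN^\alpha=\infty$. For the last assertion take $\alpha=\lambda/(\lambda-\kappa\mu)$, so that $n_*=\kappa$. ∎
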